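\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\theoremstyle{remark}
\newtheorem{df}[theorem]{\textsc{Definition}}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{Derived equivalence classes of weighted surface algebras}}
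\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\textbf{Abstract.} Virtual mutations, and more generally weighted generalized triangulation algebras, are known to be
derived equivalent to weighted surface algebras. Skowro\'nski conjectured that the derived equivalence classes contain
no other basic algebras. We prove this for all periodic weighted surface algebras with at least four simple modules,
with one necessary correction: the higher tetrahedral algebras have to be added. Outside the tetrahedral and spherical
cases, we show that the members of a class are given by the triangulations of a single weighted surface. For algebras
without socle deformation, the genus, the number of border edges and the weights then form a complete derived
invariant. The proof uses a general result: every algebra derived equivalent to a periodic algebra of period $4$ is
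the endomorphism algebra of a two-term tilting complex.

\section{Introduction and the main results}\label{sec:intro}

We work over an algebraically closed field $K$ of arbitrary characteristic. Unless stated otherwise, algebras are
finite-dimensional, though not necessarily basic, and modules are right modules. An algebra $A$ is \emph{symmetric} if
$A\cong\Hom_K(A,K)$ as bimodules. It is \emph{periodic} if $\Omega^d_{A^e}(A)\cong A$ for some $d\geqslant1$, where
$\Omega_{A^e}$ is the syzygy operator on bimodules. The least such $d$ is the \emph{period} of $A$. Both properties,
and the period, are preserved by derived equivalences. A classification of the tame symmetric algebras of period $4$
must therefore account for the whole derived equivalence class of each known example.

The principal examples are the weighted surface algebras of Erdmann and Skowro\'nski \cite{ES1,ES4} and their socle
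deformations \cite{BEHSY}; see also Ladkani's triangulation algebras \cite{La}. Holm, Skowro\'nski and Skowyrski
\cite{HSS} constructed the virtual mutations, which are derived equivalent to weighted surface algebras without being
of this form. Skowro\'nski and Skowyrski \cite{SS} extended the construction to the \emph{weighted generalized
triangulation algebras}, whose quivers are glued from blocks of five types. They also recorded a conjecture of
Skowro\'nski: this class is closed under mutations and contains all basic algebras derived equivalent to weighted
surface algebras. Both papers compute the endomorphism algebras of particular tilting complexes. The aim of this
article is to deal with all tilting complexes.

To state the results, we attach to a weighted surface algebra a closed oriented surface $\Sigma$ with a triangulation
$T$, closing each border edge by a monogon which contains a cone point. The weights and parameters then belong to the
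vertices of $T$, called \emph{punctures}. The border scalars, which define a socle deformation, belong to the cone
points. In Section \ref{sec:def} we define an algebra $\Lambda(T')$ for \emph{every} triangulation $T'$ of $\Sigma$.
The new feature is that a self-folded triangle may enclose a puncture of weight $1$. In that case $\Lambda(T')$ is not
basic.

The following theorem is our main result.

\begin{mthm}
Let $\Lambda$ be a weighted surface algebra, possibly socle deformed, with surface $\Sigma$. Assume that the Cartan
matrix of $\Lambda$ is singular, and that $\Lambda$ is neither a tetrahedral nor a spherical algebra. For an algebra
$B$, the following statements are equivalent.
\begin{enumerate}[$(1)$]
\item $B$ is derived equivalent to $\Lambda$.
\item $B$ is Morita equivalent to the endomorphism algebra of a two-term tilting complex over $\Lambda$.
\item $B$ is Morita equivalent to an iterated mutation of $\Lambda$.
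\item $B$ is Morita equivalent to $\Lambda(T')$ for a triangulation $T'$ of $\Sigma$, taken with the weights,
parameters and border scalars of $\Lambda$.
\end{enumerate}
In particular, only finitely many basic algebras, up to isomorphism, are derived equivalent to $\Lambda$.
\end{mthm}

The Cartan matrix is singular whenever $\Lambda$ has at least four simple modules. The periodic weighted surface
algebras with non-singular Cartan matrix are of quaternion type, and are covered by the work of Erdmann \cite{E} and
Holm \cite{Ho}. The tetrahedral and spherical algebras come from the sphere with four punctures of weight $1$. For
them a mutation may change the parameters, but our method still applies. They are included in the next result, which
settles the conjecture in the range not covered by \cite{E,Ho}.

\begin{cor1}
Let $\Lambda$ be a weighted surface algebra, possibly socle deformed, with singular Cartan matrix, and different from
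the singular tetrahedral and singular spherical algebras. Then every basic algebra derived equivalent to $\Lambda$ is a
weighted generalized triangulation algebra or a higher tetrahedral algebra in the sense of \cite{ES2}. The second
alternative cannot be omitted.
\end{cor1}

We also obtain the derived equivalence classification.

\begin{cor2}
Let $\Lambda$ and $\Lambda'$ satisfy the assumptions of the Main Theorem. If they are derived equivalent, then their
surfaces have the same genus, the same number of cone points and the same multiset of weights. If the border scalars
are zero, or $\operatorname{char}K\neq2$, then the converse holds.
\end{cor2}

Two questions are not answered here. We do not decide which border scalars give derived equivalent algebras in
characteristic $2$. Nor do we address the further suggestion in \cite{SS} that these classes might exhaust the tame
symmetric algebras of period $4$.

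The main difficulty is that an arbitrary tilting complex is not known to be an iterated mutation. We avoid this problem
by Theorem \ref{thm:two}, which reduces to two-term complexes over any algebra of period $4$. Its proof relies on the
derived Auslander--Iyama correspondence of Jasso and Muro \cite{JM}. The passage in the opposite direction, from
cluster tilting objects to derived equivalences, is known from \cite{Du,La,Au,Ko}. August \cite{Au} determined the
derived equivalence classes of contraction algebras, which have only finitely many two-term tilting complexes. For
Brauer graph algebras, the counterparts of our corollaries are due to Antipov and Zvonareva \cite{AZ} and to Opper and
Zvonareva \cite{OZ}.

Several other steps have antecedents. Our computation of flips is modelled on the mutation of quivers with potentials
\cite{DWZ}, and extends results of Ladkani \cite{La} obtained under restrictions on the weights. Proposition
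\ref{prop:refl} is an analogue of Labardini-Fragoso's popping of a self-folded triangle \cite{LF}. The use of Dehn
twists in Lemma \ref{lem:dense} follows Yurikusa \cite{Y}.

Section \ref{sec:der} contains the background on derived equivalences and the reduction to two-term complexes. The
algebras $\Lambda(T)$ are defined in Section \ref{sec:def}. We study them for one convenient triangulation in Section
\ref{sec:std}, and pass to the others in Section \ref{sec:flip}. The Main Theorem is proved in Section
\ref{sec:proof}, and the corollaries in Section \ref{sec:cor}.

\section{Derived equivalences of algebras}\label{sec:der}

Let $K^b(P_A)$ be the homotopy category of bounded complexes of finitely generated projective $A$-modules. By Rickard's
theorem \cite{Ric}, $B$ is derived equivalent to $A$ if and only if $B\cong\End(V)$ for a tilting complex $V$ in
$K^b(P_A)$. There is then a triangle equivalence $F_V:K^b(P_A)\to K^b(P_B)$ with $F_V(V)=B$. It preserves the Euler
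form $\sum_i(-1)^i\dim_K\Hom(X,Y[i])$. Tameness is a derived invariant of self-injective algebras; see
\cite[Section 2]{HSS} for this and for the invariance of symmetry and periodicity.

Let $A$ be symmetric, $e$ an idempotent and $P=(1-e)A$. If $d:P\to I$ is a left $\add(eA)$-approximation, then
$V^-=eA\oplus\cone(d)$ is a tilting complex \cite[Proposition 2.1]{Du}. Dually, a right approximation $O\to P$, placed
in degrees $0$ and $1$, gives a tilting complex $V^+$. We call $V^-$ and $V^+$, and also their endomorphism algebras,
the \emph{left} and \emph{right mutations} of $A$. We allow $P$ to have summands in $\add(eA)$, and the approximations
need not be minimal. This only affects the multiplicities of summands.

A complex $W$ is \emph{two-term} if it is isomorphic to a complex concentrated in degrees $-1$ and $0$. Equivalently,
$\Hom(A,W[i])=0=\Hom(W,A[i+1])$ for all $i>0$. We always take $W$ minimal, and use the following facts from
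\cite{AIR,AI}.
\begin{itemize}
\item A two-term complex $W$ with $\Hom(W,W[\pm1])=0$ is tilting if it has as many non-isomorphic indecomposable
summands as $A$.
\item If $W$ is a two-term tilting complex, then $W^{-1}$ and $W^0$ have no common non-zero summand.
\item The classes of the indecomposable summands of a tilting complex $W$ form a basis of $K_0(K^b(P_A))$.
\end{itemize}
The linear combinations of these classes with positive real coefficients form an open set, the \emph{chamber} of $W$.

\begin{lem}\label{lem:stay}
Let $A$ be symmetric and $W$ a two-term tilting complex. If $W^0\in\add(eA)$, then $F_{V^-}(W)$ is two-term. If
$W^{-1}\in\add(eA)$, then $F_{V^+}(W)$ is two-term.
\end{lem}

\begin{proof}
In the first case every map $P\to W^0$ factors through $d$, so $\Hom(V^-,W[1])=0$. The other required spaces vanish
for degree reasons. The second case is dual.
\end{proof}

The next statement is the case $d=2$, $I=A$ of \cite[Theorem A]{JM}.

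\begin{theorem}\label{thm:JM}
Let $A$ be a basic self-injective algebra with $\Omega^4_{A^e}(A)\cong A$. There is a dg algebra $\mathbf A$ with
$H^0(\mathbf A)=A$ and $H^{-2}(\mathbf A)\cong A$ as bimodules, such that in its perfect derived category $\mathcal C$
we have $\mathbf A\cong\mathbf A[2]$ and
$$\add(\mathbf A)=\{X\in\mathcal C:\ \Hom_{\mathcal C}(\mathbf A,X[1])=0\}.$$
\end{theorem}

It follows that $H^*(\mathbf A)=A[t,t^{-1}]$, where $t$ is central of degree $-2$.

\begin{theorem}\label{thm:two}
Let $A$ be a self-injective algebra with $\Omega^4_{A^e}(A)\cong A$. Then every algebra derived equivalent to $A$ is
isomorphic to the endomorphism algebra of a two-term tilting complex over $A$.
\end{theorem}

\begin{proof}
We may assume that $A$ is basic. Let $V$ be any complex in $K^b(P_A)$. Choose cofibrant dg modules
$M^i\in\add(\mathbf A)$, almost all zero, with $H^0(M^i)=V^i$. Let $(E,\partial)$ be the dg endomorphism algebra of
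$M=\bigoplus_iM^i[-i]$, and let $E_p$ be the subcomplex of maps which raise the index $i$ by $p$. If $j-p$ is odd, then
$H^j(E_p)=0$. If $j-p$ is even, a power of $t$ identifies $H^j(E_p)$ with the space of graded maps $V\to V$ of degree
$p$. These identifications respect composition, because $t$ is central.

By a \emph{twisting} of $V$ we mean an element $\delta=\sum_{p\geqslant1}\delta_p$, with $\delta_p\in E_p$ of degree
$1$, such that $\delta_1$ is a cocycle representing the differential of $V$ and $\partial\delta+\delta^2=0$. Adding
$\delta$ to the differential of $M$ gives an object $X$ of $\mathcal C$. The finite filtration by $p$ yields a
multiplicative spectral sequence converging to $\bigoplus_j\Hom_{\mathcal C}(X,X[j])$. In filtration degree $p$ and
total degree $j$, its second page is
\begin{equation}\label{eq:ss}
\Hom_{K^b(P_A)}(V,V[p])\ \text{ if $j-p$ is even},\qquad 0\ \text{ if $j-p$ is odd}.
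\end{equation}

Now let $V$ be a tilting complex with $\End(V)=B$. We construct a twisting, starting from any cocycle
$\delta=\delta_1$ which represents the differential. Suppose that $R=\partial\delta+\delta^2$ has components
$R_{p'}=0$ for $p'<p$, where $p\geqslant2$. The identity $\partial R+[\delta,R]=0$ gives
$$\partial R_p=0,\qquad \partial R_{p+1}+[\delta_1,R_p]=0.$$
The class of $R_p$ in $H^2(E_p)$ is zero if $p$ is odd. It is also zero if $p=2$, since $V$ is a complex. For even
$p\geqslant4$, the second equation says that this class is a chain map $V\to V[p]$, so it is null-homotopic. In all
cases
$$R_p=[\delta_1,y]+\partial z,$$
where $y\in E_{p-1}$ and $z\in E_p$ have degree $1$, $y$ is a cocycle, and $y=0$ if $p\leqslant3$. Replacing $\delta$
by $\delta-y-z$ kills $R_p$. It changes neither $\delta_1$ nor the lower components of $R$. After finitely many steps
we obtain a twisting. By \eqref{eq:ss}, the resulting object satisfies
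$$\End_{\mathcal C}(X)\cong B,\qquad\Hom_{\mathcal C}(X,X[1])=0.$$

Complete a right $\add(\mathbf A)$-approximation of $X$ to a triangle $N^{-1}\to N^0\to X\to N^{-1}[1]$. Then
$\Hom_{\mathcal C}(\mathbf A,N^{-1}[1])=0$, so $N^{-1}\in\add(\mathbf A)$. Thus $X$ also arises from a twisting of the
two-term complex $W=(H^0N^{-1}\to H^0N^0)$. For $W$, the page \eqref{eq:ss} is concentrated in $-1\leqslant p\leqslant1$.
Its differential vanishes by parity, and the later differentials vanish for degree reasons. Hence
$\Hom(W,W[\pm1])=0$ and $\End(W)\cong\End_{\mathcal C}(X)\cong B$. Since $A$ and $B$ have the same number of simple
modules, $W$ is tilting.
\end{proof}

\section{Triangulation algebras with arbitrary weights}\label{sec:def}

A \emph{surface} is a closed connected oriented surface $\Sigma$, of genus $h$, with a non-empty finite set $\PP$ of
punctures and a disjoint set of $r\geqslant0$ cone points. A \emph{triangulation} $T$ is a family of arcs between
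punctures, called \emph{edges} and taken up to isotopy, which cuts $\Sigma$ into faces of two kinds. These are
triangles without marked points inside, possibly self-folded, and monogons containing exactly one cone point. The side
of a monogon is a \emph{border edge}. The number of edges is
\begin{equation}\label{eq:n}
n=6h-6+3|\PP|+2r,
\end{equation}
and we require $n\geqslant2$.

The quiver $Q$ of $T$ has the edges as vertices. Each corner of a face gives an arrow from one side of the face to the
next, in clockwise order. The permutation $f$ of the arrows rotates the corners of each face, so its fixed points are
the \emph{border loops}. Write $\bar\alpha$ for the other arrow with the same source as $\alpha$. Then
$g(\alpha)=\overline{f(\alpha)}$ rotates the corners at each puncture, and we identify $\PP$ with the set of
$g$-orbits. Every triangulation quiver $(Q,f)$ in the sense of \cite{ES4,La} arises in this way: one glues an oriented
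triangle or monogon for each $f$-orbit.

Let $n_p(i)$ be the number of ends of the edge $i$ at the puncture $p$. For $\theta\in\RR^T$, put
$\ell_p(\theta)=\sum_in_p(i)\theta_i$. The graph formed by the edges is connected and not bipartite. Therefore
\begin{equation}\label{eq:lattice}
(\ell_p)_{p\in\PP}\text{ maps $\ZZ^T$ onto the lattice of vectors in $\ZZ^{\PP}$ with even sum.}
\end{equation}

Fix integer \emph{weights} $m_p\geqslant1$ and \emph{parameters} $c_p\in K^*$ for the punctures, and a \emph{border
scalar} $\kappa\in K$ for each cone point. For an arrow $\alpha$, we denote by $m_\alpha$, $c_\alpha$ and $n_\alpha$ the
weight, the parameter and the length of its $g$-orbit. Paths are composed from left to right. A \emph{$g$-path} is a
path $\alpha g(\alpha)g^2(\alpha)\cdots$, or a trivial path. Let $B_\alpha$ be the $g$-path of length
$m_\alpha n_\alpha$ which begins with $\alpha$. Let $A_\alpha$ be obtained from it by deleting the last arrow, and put
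$S_\alpha=c_\alpha A_{g(\alpha)}$. We denote by $J=J(T)$ the quotient of $KQ$ by the relations
\begin{equation}\label{eq:rel}
\alpha f(\alpha)=S_{f^2(\alpha)}\ \text{ if }f(\alpha)\neq\alpha,\qquad
\eps^2=S_\eps+\kappa_\eps S_\eps\eps\ \text{ if }f(\eps)=\eps.
\end{equation}
The algebra $J$ need not be finite-dimensional. Evaluating $\alpha f(\alpha)f^2(\alpha)$ in two ways, for
$f(\alpha)\neq\alpha$, we get at every vertex
\begin{equation}\label{eq:B}
c_\alpha B_\alpha=c_{\bar\alpha}B_{\bar\alpha}.
\end{equation}
In particular, $\eps S_\eps=S_\eps\eps$ for a border loop $\eps$. Hence reversing the orientation of $\Sigma$ replaces
$J$ by its opposite algebra.

A \emph{weighted surface algebra} is the quotient of $J$ by certain paths of length $3$. It is defined under
restrictions on the weights which include $m_\alpha n_\alpha\geqslant2$, and it is called \emph{socle deformed} if some
border scalar is non-zero. We need only the following results of \cite{ES4} and \cite{BEHSY}.

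\begin{theorem}\label{thm:ES}
Let $\Lambda$ be a weighted surface algebra, possibly socle deformed. Then the arrows generate a nilpotent ideal, and
\begin{equation}\label{eq:cartan}
\dim_Ke_i\Lambda e_j=\sum_{p\in\PP}m_p\,n_p(i)\,n_p(j).
\end{equation}
Unless $\Lambda$ is a singular disc, triangle, tetrahedral or spherical algebra, it is tame, symmetric and periodic of
period $4$.
\end{theorem}

By \eqref{eq:lattice}, the matrix \eqref{eq:cartan} has rank $|\PP|$. So it is singular exactly when $n>|\PP|$, and
\emph{we assume this from now on}. By \eqref{eq:n}, this excludes only the spheres with $|\PP|+r=3$, for which
$n\leqslant3$. It follows that the face adjacent to a monogon, or to a self-folded triangle, is a triangle with three
different sides. We call $\Sigma$ \emph{exceptional} if $h=r=0$, $|\PP|=4$ and all weights are $1$. This is the surface
of the tetrahedral and spherical algebras.

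Consider a self-folded triangle with outer edge $x$, inner edge $i$ and inner puncture $p$. Its arrows are
$a:x\to i$, $\rho:i\to i$ and $b:i\to x$, and its relations are
\begin{equation}\label{eq:sf}
ba=c_p\rho^{m_p-1},\qquad a\rho=sa,\qquad\rho b=bs.
\end{equation}
Here $s$ is the multiple of a $g$-path defined by $c_aB_a=abs$. We put $u=ab$, so that $us=su$ by \eqref{eq:B}. The
triangle is \emph{degenerate} if $m_p=1$. In that case $ba=c_pe_i$, the element $c_p^{-1}u$ is an idempotent, and
$e_iJ$ is a summand of $e_xJ$.

Let $\fm$ be the ideal of $J$ generated by all arrows except the arrows $a,b$ of degenerate triangles. Then $J/\fm$ has
a factor $M_2(K)\times K$ for each degenerate triangle, and a factor $K$ for each remaining edge. We call its $n$ simple
modules the \emph{standard} $J$-modules. The one at the inner edge of a degenerate triangle is supported on $i$ and
$x$, and only the arrows $a,b$ act on it non-trivially. All the others are one-dimensional and are killed by every
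arrow.

\begin{df}
We set $\Lambda(T)=\varprojlim J/\fm^l$. We say that $T$ is \emph{good} if the powers of $\fm$ stabilize and
$\Lambda(T)$ is a finite-dimensional symmetric algebra satisfying \eqref{eq:cartan}.
\end{df}

We write $P_j$ for the projective module generated by $e_j$. An arrow $\alpha:j\to k$ is viewed as the map
$P_k\to P_j$ given by left multiplication. If $T$ is good, the classes $[P_j]$ form a basis of the Grothendieck group,
which we thus identify with $\ZZ^T$. Condition \eqref{eq:cartan} says that the Euler form is
$\sum_pm_p\ell_p(\theta)\ell_p(\theta')$.

\section{Standard triangulations}\label{sec:std}

A triangulation is \emph{standard at a puncture $q$} if every other puncture lies inside a self-folded triangle. One
exists for each $q$: draw disjoint loops at $q$ around the other punctures, and complete them to a triangulation.

In this section $\Sigma$ is not exceptional, $q$ has maximal weight, and $T$ is standard at $q$. For $p\neq q$, we
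write $x_p,i_p,a_p,b_p,\rho_p,u_p,s_p$ for the data in \eqref{eq:sf}. The arrows outside the self-folded triangles are
the \emph{core arrows}, and the vertices other than the $i_p$ are the \emph{core vertices}. The \emph{degree} of a path
is the number of core arrows in it. A \emph{kink} is a subpath $\alpha f(\alpha)$ with $\alpha$ a core arrow.

The number of core arrows is
$$2n-3(|\PP|-1)=3(3h-3+|\PP|+r)+3h+r.$$
It is at least $3$, with equality only if $h=r=0$ and $|\PP|=4$. Hence the cycles $B_\alpha$ around $q$ have a common
degree $N\geqslant4$. Moreover, $N=4$ only if $h=0$, $r=1$, $|\PP|=3$ and all weights are $1$. Note that $s_p$ has
degree $N$, and that $S_\alpha$ has degree $N-1$ for a core arrow $\alpha$.

\begin{lem}\label{lem:zero}
The following statements hold in $J/\fm^l$, for every $l$.
\begin{enumerate}[$(1)$]
\item A path of degree $j$ is a linear combination of $g$-paths of degree at least $j$.
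\item Every path of degree greater than $N$ is zero. So is every path of degree at least $4$ which contains a kink.
\item A path of degree $N$ between different core vertices is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the relations \eqref{eq:rel} from left to right. Each step either raises the degree, or preserves it and removes
an arrow $a_p$. Paths of degree at least $l$ vanish, so the process stops. This proves (1).

Let $V_j$ be spanned by the paths of degree at least $j$ which contain a kink. A $g$-path of degree $j>N$ contains
$B_\alpha\alpha$ for some core arrow $\alpha$. By \eqref{eq:B} this equals $B_{\bar\alpha}\alpha$, which ends with the
kink $f^2(\alpha)\alpha$. By (1), every path of degree $j>N$ therefore lies in $V_j$. On the other hand, applying a
relation to a kink raises the degree by at least $N-3$. For $j\geqslant4$ we have $j+N-3>N$, and so
$V_j\subseteq V_{j+N-3}\subseteq V_{j+1}$. Hence $V_4=0$, which gives (2).

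Finally, a $g$-path of degree $N$ between core vertices is closed, so (3) follows from (1) and (2).
\end{proof}

\begin{prop}\label{prop:std}
The triangulation $T$ is good.
\end{prop}

\begin{proof}
Let $\mathcal B$ consist of the trivial paths, the proper initial subpaths of all the $B_\alpha$, and one cycle
$B_\alpha$ around $q$ at each vertex. The number of paths in $\mathcal B$ from $i$ to $j$ is given by
\eqref{eq:cartan}. By Lemma \ref{lem:zero}, $J/\fm^l$ is spanned by the $g$-paths of degree at most $N$. We omit the
index $p$. Those $g$-paths which are longer than the corresponding $B_\alpha$ are dealt with by the equalities
$$\rho^{m+1}=c^{-1}bs^2a=0,\qquad usa=cs^ma,\qquad bsu=cbs^m,\qquad usu=cs^mu.$$
In view of \eqref{eq:B}, $\mathcal B$ spans $J/\fm^l$ for every $l$. So the powers of $\fm$ stabilize. It remains to
find a trace form on $\Lambda(T)$ whose Gram matrix on $\mathcal B$ is invertible.

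We define a linear form $\chi$ on $KQ$ which vanishes on non-closed paths. Regard a closed path as a cyclic word, and
replace every occurrence of $b_pa_p$ by $c_p\rho_p^{m_p-1}$. On the resulting \emph{reduced} cyclic words we set:
\begin{enumerate}[(a)]
\item $\chi(B_\alpha)=c_\alpha^{-1}$ for every arrow $\alpha$;
\item $\chi(\alpha f(\alpha)f^2(\alpha))=1$ for a core arrow $\alpha$. If we insert into this cycle one copy of $u_p$
at each of some of its vertices $x_p$ with $m_p=1$, the value is the product of the corresponding $c_p$;
\item $\chi(\eps^2)=\chi(S_\eps)+\kappa_\eps$ for a border loop $\eps$;
\item $\chi=0$ on all other reduced cyclic words.
\end{enumerate}
Rule (c) is not circular, as $S_\eps$ has degree at least $3$. Clearly $\chi(vw)=\chi(wv)$. We check that
$\chi(Rw)=0$ for each defining relation $R$ and each path $w$ which closes it up.

For $R=ba-c\rho^{m-1}$ this holds by construction. Let $R=a\rho-sa$. If $w$ has positive degree, both terms have value
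$0$. Otherwise we may take $w=\rho^jb$. Both terms then have value $1$ if $j=0$, and $0$ if $j>0$. The relation
$\rho b-bs$ is treated in the same way.

Let $R=\alpha f(\alpha)-S_{f^2(\alpha)}$, where $\alpha$ is a core arrow and not a loop. Then $w$ has positive degree.
Both terms have value $0$ unless $w=vf^2(\alpha)v'$, where $v$ and $v'$ are closed paths of degree $0$. Suppose that
each of $v,v'$ is trivial or a power of some $u_p$ with $m_p=1$. Then both values are equal to the product of the
corresponding powers of $c_p$. For all other $v,v'$, both values are $0$.

Let $R=\eps^2-S_\eps-\kappa_\eps S_\eps\eps$. For trivial $w$ we use (c). For $w=\eps$ we get $1-1-0=0$. Any other $w$
has degree at least $2$, and then all three terms have value $0$.

So $\chi$ is a trace form on $J$. It is supported on finitely many reduced words. Hence it vanishes on a power of
$\fm$, and descends to $\Lambda(T)$.

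The paths $\rho_p^j$ with $0<j<m_p$ pair non-degenerately among themselves, and are orthogonal to the set
$\mathcal B'$ of the remaining paths in $\mathcal B$. Complementation in the cycle around $q$ gives a bijection
$w\mapsto w^\vee$ of $\mathcal B'$, which exchanges the trivial path and the chosen cycle at each vertex. Order the
pairs $\omega(w)=(\text{degree of }w,\,-\text{length of }w)$ lexicographically. Let $v,w\in\mathcal B'$ with
$\chi(wv)\neq0$. Then either $wv$ has degree at most $3<N$, or it becomes the cycle around $q$ after some subwords
$b_pa_p$ are deleted. Therefore $\omega(v)\leqslant\omega(w^\vee)$, with equality only if $v=w^\vee$. Since
$\chi(ww^\vee)=c_q^{-1}$, the matrix $(\chi(wv^\vee))_{w,v\in\mathcal B'}$ is triangular and invertible.
\end{proof}

\begin{lem}\label{lem:par}
Up to an isomorphism fixing all $e_j$, the following statements hold.
\begin{enumerate}[$(1)$]
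\item If $\operatorname{char}K\neq2$, then $\Lambda(T)$ does not depend on the border scalars.
\item If the border scalars are zero, then $\Lambda(T)$ does not depend on the parameters.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\eps'=\eps-\frac12\kappa_\eps S_\eps$. By Lemma \ref{lem:zero} we have $\eps'^2=S_\eps$, and substituting
$\eps'$ for $\eps$ changes none of the elements $S_\alpha$. So the algebra with zero border scalars maps onto
$\Lambda(T)$. The two algebras have the same dimension.

(2) Multiply the core arrows by $\lambda$, the loop $\rho_p$ by $\lambda_p$, and $a_p$ by $\lambda^3\lambda_p^{-1}$.
This multiplies $c_p$ by $\lambda^3\lambda_p^{-m_p}$ for $p\neq q$, and $c_q$ by
$\lambda^{3-N}\prod_{p\neq q}(\lambda_p\lambda^{-3})^{m_q}$. Up to sign, the matrix of exponents has determinant
$$\Big(N-3+3m_q\sum_{p\neq q}(1-m_p^{-1})\Big)\prod_{p\neq q}m_p\neq0.$$
As $K$ is algebraically closed, every choice of parameters is obtained.
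\end{proof}

\begin{prop}\label{prop:refl}
Let $p\neq q$, $e=1-e_{i_p}$ and $C=\cone(a_p:P_{i_p}\to P_{x_p})$. Then $V=e\Lambda(T)\oplus C$ is a left mutation of
$\Lambda(T)$. There is an isomorphism $\End(V)\cong\Lambda(T)$ under which $C$ corresponds to $e_{i_p}$, and $P_j$ to
$e_j$ for $j\neq i_p$.
\end{prop}

\begin{proof}
Put $A=\Lambda(T)$ and omit the index $p$. Since $a\rho=sa$, the map $a$ is a left $\add(eA)$-approximation. Put
$u'=u-cs^{m-1}$, so that $u'a=0$. Let $b':P_x\to C$ be the inclusion, let $a':C\to P_x$ be given by $u'$, and let
$\rho':C\to C$ be the chain map with components $(\rho,s)$. The map $b$ is a null-homotopy of $(c\rho^{m-1},u)$.
Consequently
$$a'b'=u',\qquad b'a'=-c\rho'^{\,m-1},\qquad a'\rho'=sa',\qquad\rho'b'=b's.$$

Let $(\sigma\ \gamma\ \tau)$ be the other triangle at $x$, where $\sigma$ ends at $x$. Write $s=\gamma S\sigma$, where
$S$ has degree $N-2$. The relations of this triangle are $\sigma\gamma=S_\tau$, $\gamma\tau=u\gamma S$ and
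$\tau\sigma=S\sigma u$. Put $\tau'=\tau-cS$ if $m=1$, and $\tau'=\tau$ otherwise. In both cases
$$\gamma\tau'=u'\gamma S,\qquad\tau'\sigma=S\sigma u'.$$
For a $g$-path $w$ between core vertices, let $w'$ be the result of substituting $u'$ for $u$ and $\tau'$ for $\tau$.
We claim that the $g$-paths $s_{p'}$ and $S_\eps\eps$, which have degree $N$, are unchanged, and that
\begin{equation}\label{eq:subst}
S_\sigma'=u'\gamma S,\qquad S_\gamma'=S\sigma u',\qquad S_\alpha'=S_\alpha\ \text{ for the other core arrows }\alpha,
\end{equation}
with the possible exception of a border loop when $N=4$.

For $m\geqslant2$ this is immediate from Lemma \ref{lem:zero}(2). Let $m=1$. An additional term in the expansion either
has some $\tau$ replaced by $S$, or has an interior $u$ deleted. A deletion creates the kink $\sigma\gamma$, to which
we apply its relation. In both cases the degree rises by at least $N-3$. So the additional terms vanish for paths of
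degree $N$. For $S_\alpha$ they have degree at least $2N-4\geqslant N$. By Lemma \ref{lem:zero}, they vanish unless
$N=4$ and $\alpha$ is a loop.

If $N=4$, there is just one border loop $\eps$ and one further puncture $p'$, and all weights are $1$. By left-right
symmetry we may assume that $\eps$ is at the target of $\gamma$. Then $S=c_q\eps\tau u_{p'}$ and
$S_\eps=c_q\tau u_{p'}\sigma u\gamma$. Since $u_{p'}^2=c_{p'}u_{p'}$ and $\sigma\gamma=c_qu_{p'}\sigma u\gamma\eps$, we
obtain
$$S_\eps'-S_\eps=-cc_q(\tau u_{p'}\sigma\gamma+Su_{p'}\sigma u\gamma)=-2cc_qc_{p'}S_\eps\eps.$$

Thus the new generators satisfy the relations \eqref{eq:rel}, with $c$ replaced by $-c$ and, if $N=4$, with
$\kappa_\eps$ replaced by $\kappa_\eps+2cc_qc_{p'}$. Let $A'$ be the algebra $\Lambda(T)$ for these data. The generators
of $\fm$ are sent into the radical of $\End(V)$, so we get a homomorphism $\varphi:A'\to\End(V)$. In characteristic $2$
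the data have not changed. In other characteristics $A'\cong A$ by Lemma \ref{lem:par}. It remains to show that
$\varphi$ is bijective.

The class $[C]=[P_x]-[P_i]$ has $\ell_q=1$ and $\ell_p=-1$, while $\ell_p$ vanishes on $[P_j]$ for $j\neq i$. The Euler
form therefore gives $\dim_K\End(V)=\dim_KA'$. The restriction $eA'e\to eAe$ of $\varphi$ is onto modulo the square of
the radical. Hence it is onto, and it is bijective by \eqref{eq:cartan}. If $m=1$, then $A'eA'=A'$, so $\varphi$ is
injective.

Let $m\geqslant2$. A non-zero kernel would have to contain the socle of $e_iA'$, which is spanned by $\rho^m$. Then
$\rho'^{\,m}=(\rho^m,0)$ would be null-homotopic, so that $ya=\rho^m$ and $ay=0$ for some $y\in A$. This is impossible,
because $\chi(ya)=\chi(ay)$ and $\chi(\rho^m)\neq0$.
\end{proof}

\section{Flips and mutations}\label{sec:flip}

Let $k$ be an edge of a triangulation $T$ which is not the inner edge of a self-folded triangle. Removing $k$ leaves a
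quadrilateral or, if $k$ is a border edge, a digon with one cone point. This region has exactly one other
triangulation. The resulting triangulation $T'$ is the \emph{flip} of $T$ at $k$, and we denote its new edge again by
$k$. Any two triangulations of $\Sigma$ are connected by flips; see \cite{Ha} for $r=0$ and \cite[Section 4]{FeST} in
general. (In \cite{FeST}, a border edge is drawn as an arc ending at the cone point.)

Put $J=J(T)$, $J'=J(T')$ and $e=1-e_k$. Let $G$ be the set of corners of the dissection $T\setminus\{k\}$. Each of
them is an arrow avoiding $k$, or a shortest $g$-path passing through $k$, and this holds both in $T$ and in $T'$. The
set $G$ is permuted by rotation around the punctures. We define the words $S_v$, for $v\in G$, as we did for arrows.
They are the same words in $G$ for $T$ and for $T'$. So are the relations of the faces not adjacent to $k$.

We now introduce maps of projective $J$-modules
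$$P_k\xrightarrow{\ d\ }I\xrightarrow{\ \Gamma\ }O\xrightarrow{\ \partial\ }P_k,\qquad\Pi=d\partial,$$
with $I,O\in\add(eJ)$, together with a row $\iota$ and a column $\pi$ over $J'$.

\smallskip
(I) Suppose that $k$ is not a border edge. Let $(\alpha_j\ \beta_j\ \gamma_j)$, $j=1,2$, be the triangles at $k$, where
$\alpha_j$ ends at $k$. The corners of the quadrilateral are $\gamma_1$, $\gamma_2$, $u=\alpha_1\beta_2$ and
$v=\alpha_2\beta_1$. Put
$$d=\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix},\quad\partial=(\beta_1,\beta_2),\quad
\Gamma=\begin{pmatrix}\gamma_1&-S_v\\-S_u&\gamma_2\end{pmatrix},\quad
\Pi=\begin{pmatrix}S_{\gamma_1}&u\\ v&S_{\gamma_2}\end{pmatrix}.$$
The relations of the two triangles say exactly that $d\partial=\Pi$, $\partial\Gamma=0$ and $\Gamma d=0$. The new
triangles are $(\beta_2^*\ \alpha_1^*\ u)$ and $(\beta_1^*\ \alpha_2^*\ v)$, where a star denotes a reversed arrow and
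$\gamma_j=\beta_j^*\alpha_j^*$. Put $\iota=(\alpha_1^*,-\alpha_2^*)$ and $\pi=(\beta_1^*,-\beta_2^*)^{\mathrm t}$. The
relations of the new triangles say exactly that
\begin{equation}\label{eq:new}
\pi\iota=\Gamma,\qquad\iota\Pi=0,\qquad\Pi\pi=0.
\end{equation}

(II) Suppose that $k$ is a border edge, with border loop $\eps$, border scalar $\kappa$ and adjacent triangle
$(\alpha\ \beta\ \gamma)$, where $\alpha$ ends at $k$. The corners of the digon are $\gamma$ and $u=\alpha\eps\beta$.
Put $s=S_u$, $w=S_\gamma$ and $Y=\beta s\alpha$. The relations are
$$\alpha\beta=w,\qquad\beta\gamma=\eps\beta s,\qquad\gamma\alpha=s\alpha\eps,\qquad\eps^2=Y+\kappa Y\eps.$$
They imply $\eps Y=Y\eps$, $su=\gamma w$ and $us=w\gamma$. It follows that $d\partial=\Pi$, $\partial\Gamma=0$ and
$\Gamma d=0$, where
$$d=\begin{pmatrix}\alpha\\ \alpha\eps\end{pmatrix},\quad\partial=(\beta,\eps\beta),\quad
\Gamma=\begin{pmatrix}-sws-\kappa sus&\gamma\\ \gamma&-s\end{pmatrix},\quad
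\Pi=\begin{pmatrix}w&u\\ u&wsw+\kappa w\gamma w\end{pmatrix}.$$
In $T'$ we have a loop $\eps^*$ and a triangle $(\beta^*\ \alpha^*\ u)$, with $\gamma=\beta^*\eps^*\alpha^*$. With
$Y^*=\alpha^*w\beta^*$, the relations are
\begin{equation}\label{eq:newb}
\beta^*\alpha^*=s,\qquad\alpha^*u=\eps^*\alpha^*w,\qquad u\beta^*=w\beta^*\eps^*,\qquad
\eps^{*2}=Y^*+\kappa Y^*\eps^*.
\end{equation}
Put $\iota=(\eps^*\alpha^*,-\alpha^*)$ and $\pi=(-\beta^*\eps^*,\beta^*)^{\mathrm t}$. Passing from $T$ to $T'$
exchanges $s$ with $w$ and $u$ with $\gamma$. Up to signs and the order of rows and columns, it therefore exchanges
$\Gamma$ with $\Pi$. So \eqref{eq:new} holds in $J'$ in this case too.

\smallskip
The algebra $J/JeJ$ is $K$ in case (I), and $K[\eps]/(\eps^2)$ in case (II).

\begin{lem}\label{lem:exact}
The image of $\partial$ is $e_kJeJ$, and its kernel is the image of $\Gamma$. Dually, the entries of $d$ generate the
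left module $JeJe_k$, and the rows $y$ with $yd=0$ are exactly the rows $y'\Gamma$. The same statements hold over
$J/\fa$, for every ideal $\fa\subseteq JeJ$ with $\fa^2=\fa$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\partial$. Its image is as stated; in case (II) we use $\eps^2\in\beta J$. We apply
the following general fact, which follows by comparing first arrows in $KQ$. Write the relations starting at $k$ as
$\sum_\eta\eta y_\eta$, where $\eta$ runs over the arrows starting at $k$. Then the columns $(y_\eta)$ generate the
kernel of the row $(\eta)$. This settles case (I).

In case (II), it shows that the kernel of $(\beta,\eps)$ is generated by
$$v_1=(\gamma,-\beta s)^{\mathrm t},\qquad v_2=(-s\alpha(1+\kappa\eps),\eps)^{\mathrm t}.$$
Let $\beta x+\eps\beta y=0$, and write $(x,\beta y)^{\mathrm t}=v_1z_1+v_2z_2$. After subtracting a multiple of the
second column of $\Gamma$ from $(x,y)^{\mathrm t}$, we may assume $z_1=0$. Then $\beta y=\eps z_2$, so
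$(y,-z_2)^{\mathrm t}=v_1z_3+v_2z_4$ for some $z_3,z_4$. Substitution gives
$(x,y)^{\mathrm t}=\Gamma\,(z_3,\alpha(1+\kappa\eps)z_4)^{\mathrm t}$.

For the last statement, suppose that $\partial y\in e_k\fa$. Since $e_k\fa=e_k\fa^2\subseteq\partial(O\fa)$, the column
$y$ is congruent modulo $\fa$ to an element of $\ker\partial$.
\end{proof}

\begin{prop}\label{prop:flip}
Let $T$ be good and $A=\Lambda(T)$. Then $T'$ is good. The left mutation of $A$ given by $d$ and the right mutation
given by $\partial$ both have endomorphism algebra $\Lambda(T')$. Under these isomorphisms the new complex corresponds
to $e_k$, and $P_j$ to $e_j$ for $j\neq k$.
\end{prop}

\begin{proof}
Write $A=J/\fa$, where $\fa$ is a large power of $\fm$. Then $\fa^2=\fa\subseteq JeJ$, so Lemma \ref{lem:exact} holds
over $A$. In particular, $d$ and $\partial$ are approximations. The statement on right mutations follows from the one
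on left mutations by passing to opposite algebras. We treat the left mutation in five steps.

\emph{Step 1. A homomorphism.} We first work over $J$, and put $C=\cone(d)$. Let $\hat\iota:I\to C$ be the inclusion,
and let $\hat\pi:C\to O$ be given by $\Gamma$. These maps satisfy \eqref{eq:new} in the homotopy category. In case (I)
we therefore get a homomorphism $J'\to\End(eJ\oplus C)$ which fixes $G$ and sends $\iota,\pi$ to $\hat\iota,\hat\pi$.

In case (II), send $\alpha^*$ to $(0,-1)^{\mathrm t}$ and $\beta^*$ to $(\gamma,-s)$. Send $\eps^*$ to the chain map
$\hat\eps$ with components
$$\kappa Y-\eps\ \text{ on }P_k,\qquad\begin{pmatrix}\kappa ws&-1\\-ws&0\end{pmatrix}\ \text{ on }I.$$
Then $\iota,\pi$ go to $\hat\iota,\hat\pi$. So $\gamma$ is fixed, and the first three relations in \eqref{eq:newb}
hold. Let $\hat Y$ be the chain map which is $Y$ on $P_k$ and $ws$ on both summands of $I$. Direct multiplication gives
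$\hat\eps^2=\hat Y+\kappa\hat Y\hat\eps$. The row $(\beta s,0):I\to P_k$ is a homotopy between $\hat Y$ and the image
of $Y^*$. Hence the last relation holds as well, and again we have a homomorphism.

By restriction we get a homomorphism $eJ'e\to eJe$ which fixes $G$. Exchanging $T$ and $T'$ gives one in the other
direction. Both algebras are generated by $G$ and the idempotents, because paths through $k$ are expressed by the
entries of $\Pi$, respectively $\Gamma$. We may thus identify $eJ'e=eJe$.

From now on we work over $A$, and put $V=eA\oplus C$ and $B=\End(V)$. We have a homomorphism $\varphi:J'\to B$, whose
kernel $\fb$ satisfies $e\fb e=e\fa e$.

\emph{Step 2. Surjectivity.} Every map from $eA$ to $C$ factors through $\hat\iota$. Every map from $C$ to $eA$ factors
through $\hat\pi$, by Lemma \ref{lem:exact}. So the image of $\varphi$ contains $BeB$.

Taking the component on $P_k$ defines a homomorphism $\End(C)\to A/AeA=J/JeJ$. It is onto, because $d$ is an
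approximation. An element of its kernel is homotopic to a chain map which vanishes on $P_k$, and such a map factors
through $I$. Hence $B/BeB\cong J/JeJ$. In case (II), $\hat\eps$ corresponds to $-\eps$. In both cases, $\varphi$
induces an isomorphism $J'/J'eJ'\to B/BeB$. It follows that $\varphi$ is onto and that $\fb\subseteq J'eJ'$.

\emph{Step 3. Two exact sequences.} We claim that, for $Z\in\add(V)$:
\begin{enumerate}[(a)]
\item every map $y:Z\to I$ with $\hat\iota y=0$ has the form $\Pi z$;
\item every map $y:O\to Z$ with $y\hat\pi=0$ has the form $z\Pi$.
\end{enumerate}
In (a) we have $y=dy'$ for some $y':Z\to P_k$. The map $y'$ factors through $\add(eA)$; for $Z=C$ it factors through
$\hat\pi$, by Lemma \ref{lem:exact}. Hence $y'$ factors through $\partial$, as required.

In (b), let first $Z\in\add(eA)$. Then $y$ vanishes on $\ker\partial$. As $Z$ is injective, $y=y'\partial$, and $y'$
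factors through $d$. Now let $Z=C$, and write $y=\hat\iota y_0$. A null-homotopy of $y\hat\pi$ is a map $y_1:I\to P_k$
with $y_0\Gamma=dy_1$ and $y_1d=0$. By Lemma \ref{lem:exact}, $y_1=y_2\Gamma$ for some $y_2$. Thus
$(y_0-dy_2)\Gamma=0$, and the first case gives $y_0-dy_2=z\Pi$. Therefore $y=\hat\iota z\Pi$.

\emph{Step 4. The ideal $\fb$ is idempotent.} Let $x\in e_k\fb$. Since $\fb\subseteq J'eJ'$, we can write $x=\iota y$
for a column $y$ over $eJ'$. By (a) and the surjectivity of $\varphi$, there is a column $z$ such that $y-\Pi z$ has
entries in $e\fb$. By \eqref{eq:new}, $x=\iota(y-\Pi z)$. Hence $\fb=J'e\fb$. In the same way (b) gives $\fb=\fb eJ'$.
So $\fb$ is generated by $e\fb e=e\fa e$. Since $\fa=\fa^3\subseteq\fa e\fa$, the ideal $e\fa e$ of $eJe$ is
idempotent. Consequently $\fb^2=\fb$.

\emph{Step 5. Conclusion.} Let $L'$ be the standard $J'$-module at a vertex $j$. If $j=k$, then $L'e=0$. If $j$ is the
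inner edge of a degenerate triangle whose outer edge is not $k$, then this triangle belongs to both $T$ and $T'$. In
all other cases $L'e$ is one-dimensional and is killed by $G$. The same description applies to the standard $J$-module
$L$ at $j$, so $L'e\cong Le$. Thus $e\fb e=e\fa e$ kills $L'$.

This shows that $\fb$ is contained in the ideal $\fm'$ attached to $T'$. Both $B=J'/\fb$ and $J'/\fm'$ have $n$ simple
modules, so $\fm'/\fb=\rad B$. For large $l$ we get $\fm'^{\,l}\subseteq\fb=\fb^l\subseteq\fm'^{\,l}$. Hence
$\Lambda(T')=B$, and this algebra is symmetric.

Finally, $[C]=[I]-[P_k]$. The two sides which make up $I$ have together the same ends as the old and the new edge $k$
together. So $\ell_p([C])$ is the number of ends of the new edge at $p$, and the Euler form gives \eqref{eq:cartan} for
$T'$.
\end{proof}

\begin{theorem}\label{thm:all}
Assume that $\Sigma$ is not exceptional. Then all triangulations $T$ of $\Sigma$ are good, and the algebras
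$\Lambda(T)$ are iterated mutations of one another. If the data define a weighted surface algebra on $T$, then this
algebra is $\Lambda(T)$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:std} and \ref{prop:flip}. By Theorem \ref{thm:ES}, a weighted
surface algebra is a quotient of $\Lambda(T)$ of the same dimension.
\end{proof}

\begin{exmp}
Consider a digon, triangulated by two edges $k$ and $j$ which join its vertices to a puncture of weight $1$. Let
$\alpha$ be the arrow from a side of the digon to $k$. The arrow $j\to k$ factors through $\alpha$, so
$\cone(d)\cong\cone(\alpha)\oplus P_j$. The complex $\cone(\alpha)$ is the one used in \cite{HSS}. Hence the
corresponding virtual mutation is the basic algebra of $\Lambda(T')$, where the flip $T'$ has a degenerate triangle
with inner edge $j$.
\end{exmp}

\section{Proof of Main Theorem}\label{sec:proof}

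Let $T'$ be the flip of $T$ at $k$. We define the \emph{flip} $\theta'\in\RR^{T'}$ of a vector $\theta\in\RR^T$ by
\begin{equation}\label{eq:trop}
\theta'_k=-\theta_k,\qquad
\theta'_j=\begin{cases}\theta_j+\theta_k[I]_j&\text{if }\theta_k\leqslant0,\\
\theta_j+\theta_k[O]_j&\text{if }\theta_k\geqslant0,\end{cases}\qquad(j\neq k).
\end{equation}
This is the change of basis in the Grothendieck group given by the left mutation if $\theta_k\leqslant0$, and by the
right mutation if $\theta_k\geqslant0$.

For a surface without cone points, \eqref{eq:trop} is the transformation rule for Thurston's shear coordinates. We
recall their properties from \cite{FG}. An \emph{integral lamination} is a finite family of disjoint simple curves with
positive integer multiplicities. Each curve is either closed, non-contractible and non-peripheral, or a non-trivial arc
spiralling into punctures at both ends. The coordinate of a curve at an edge counts, with signs, its passages between
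opposite sides of the quadrilateral around that edge, taken in the universal cover. These coordinates are additive, and
give a bijection between integral laminations and $\ZZ^T$. We choose the sign convention in which they transform by
\eqref{eq:trop}. Then $\ell_p$ counts the ends at $p$, with a sign given by the direction of spiralling. An edge of
$T$, made to spiral positively at both ends, has the corresponding unit vector as its coordinates.

\begin{lem}\label{lem:dense}
Let $T$ be a triangulation of $\Sigma$, and let $\theta\in\ZZ^T$ satisfy $\ell_p(\theta)>0$ for all $p$. Then every
neighbourhood of $\theta$ in $\RR^T$ contains a vector which becomes non-negative after a sequence of flips.
\end{lem}

\begin{proof}
We first remove the cone points. If $r>0$, take a cyclic triple cover $\tilde\Sigma\to\Sigma$ which is branched at all
cone points, and possibly at punctures. It exists because $\PP\neq\emptyset$. If $r=0$, put $\tilde\Sigma=\Sigma$. Let
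$H$ be the group of the cover. Triangulations of $\Sigma$ correspond to $H$-invariant triangulations of $\tilde\Sigma$,
a monogon being covered by one triangle. We lift vectors by giving each edge the coordinate of its image.

This lifting commutes with flips. An ordinary flip lifts to flips in quadrilaterals with disjoint interiors, for which
the claim is clear. A flip at a border edge $k$ lifts to a hexagon with vertices $0,\dots,5$, in which the diagonals
$02,24,40$ are replaced by $13,35,51$. Choose the direction of the labelling so that flipping $02$ adds $\theta_k$ to
the sides $01$ and $24$. Now flip $02$, $24$, $40$, $14$ in this order. At the moment of their flips, these edges have
coordinates $\theta_k$, $2\theta_k$, $\theta_k$, $\theta_k$. In total $2\theta_k$ is added to each of $01,23,45$, and
the new diagonals get the coordinate $-\theta_k$. This agrees with \eqref{eq:trop}.

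Let $L$ be the lamination of $\tilde\Sigma$ corresponding to the lift of $\theta$. It is $H$-invariant, and all its
ends spiral positively. Forget the spiralling, and represent its curves by geodesics for an $H$-invariant complete
hyperbolic metric of finite area. They avoid the preimages of the cone points, since a geodesic through such a point
crosses its translates. So the arcs of $L$ project to disjoint simple arcs of $\Sigma$. Complete these to a
triangulation, and let $\tilde T_0$ be its lift. If $L$ has no closed curves, its coordinates for $\tilde T_0$ are
non-negative, and we are done.

Otherwise, let $\gamma$ run over the closed curves of $L$, with multiplicities $\mu_\gamma$. Let $\nu_\gamma>0$ be the
number of intersections of $\gamma$ with the edges of $\tilde T_0$, and put $\nu=\prod_\gamma\nu_\gamma$. Consider the
product of Dehn twists
$$D=\prod_\gamma D_\gamma^{\,\mu_\gamma\nu/\nu_\gamma}.$$
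It commutes with $H$ and fixes the arcs of $L$. Hence $\tilde T_j=D^j(\tilde T_0)$ is the lift of a triangulation $T_j$
of $\Sigma$, and it contains the arcs of $L$.

Write $[\delta]$ for the coordinates of a curve $\delta$ with respect to the lift of $T$, letting all arcs spiral
positively. Let $\delta$ be an edge of $\tilde T_0$. For each intersection of $\delta$ with $\gamma$, the arc
$D^j\delta$ winds $j\mu_\gamma\nu/\nu_\gamma+O(1)$ times around $\gamma$, and each full turn contributes $[\gamma]$. The
rest of the arc makes a contribution which is bounded independently of $j$. Summing over $\delta$, we obtain
$$\lim_{j\to\infty}\frac1{j\nu}\sum_{\delta\in\tilde T_0}[D^j\delta]=\sum_\gamma\mu_\gamma[\gamma].$$
Adding the coordinates of the arcs of $L$ to the terms of this sequence, we get $H$-invariant vectors which converge to
the lift of $\theta$. The $j$-th of them represents a non-negative combination of edges of $\tilde T_j$. So the
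corresponding vector in $\RR^T$ becomes non-negative under a sequence of flips from $T$ to $T_j$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:all}, (4) implies (3), and clearly (3) implies (1). Statements (1) and (2) are equivalent by
Theorems \ref{thm:ES} and \ref{thm:two}. The final assertion follows from (4), because $\Sigma$ has only finitely many
triangulations up to orientation-preserving homeomorphisms fixing the marked points. It remains to deduce (4) from (1).

Call a pair $(T,\theta)$, with $\theta\in\RR^T$, \emph{admissible} if $\theta$ lies in the chamber of a two-term
tilting complex $W$ over $\Lambda(T)$ such that $\End(W)$ is Morita equivalent to $B$. For fixed $T$, the admissible
vectors form an open set which is closed under positive multiples. Recall that $W^{-1}$ and $W^0$ have no common
summand. So when $\theta$ is expanded in the classes of the indecomposable projective modules, those occurring in $W^0$
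have positive coefficients, and those occurring in $W^{-1}$ have negative coefficients. This has three consequences.

(a) \emph{A flip of an admissible pair is admissible.} Let $A=\Lambda(T)$ and $e=1-e_k$. Since $A/AeA$ is local,
exactly one indecomposable projective module lies outside $\add(eA)$, and its coefficient in $\theta$ is $\theta_k$.
Thus $W^0\in\add(eA)$ if $\theta_k\leqslant0$, and $W^{-1}\in\add(eA)$ if $\theta_k\geqslant0$. Now apply Lemma
\ref{lem:stay} and Proposition \ref{prop:flip}.

(b) \emph{Let $T$ and $q$ be as in Section \ref{sec:std}. Suppose that $(T,\theta)$ is admissible and that
$\ell_p(\theta)<0$ for some $p\neq q$. Then there is an admissible pair $(T,\theta')$ with
$\ell_p(\theta')=-\ell_p(\theta)$ and $\ell_{p'}(\theta')=\ell_{p'}(\theta)$ for $p'\neq p$.} Put $i=i_p$ and
$e=1-e_i$, so that $\ell_p(\theta)=\theta_i$. We have $W^0\in\add(e\Lambda(T))$. For $m_p\geqslant2$ this follows as in
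(a), and for $m_p=1$ the module $e\Lambda(T)$ is a generator. Lemma \ref{lem:stay} and Proposition \ref{prop:refl}
give an admissible vector $\theta'$ with $\theta'_i=-\theta_i$ and $\theta'_{x_p}=\theta_{x_p}+\theta_i$, the other
coordinates being unchanged. It has the required properties.

(c) \emph{If $(T,\theta)$ is admissible and $\theta$ is non-negative, then $B$ is Morita equivalent to $\Lambda(T)$.}
Indeed, in this case $W^{-1}=0$, so $W$ is a projective generator.

Now let $T$ be standard at a puncture $q$ of maximal weight. The algebra $\Lambda(T)$ is derived equivalent to
$\Lambda$, so it has period $4$. By Theorem \ref{thm:two} there is an admissible pair $(T,\theta)$. By openness we may
assume that no $\ell_p(\theta)$ is zero.

We may also assume that $\ell_q(\theta)>0$. Otherwise, reverse the orientation of $\Sigma$ and replace $W$ by
$\Hom_{\Lambda(T)}(W,\Lambda(T))[1]$. This replaces $\theta$ by $-\theta$, and $B$ and all the algebras $\Lambda(T')$
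by their opposites, which does not affect (4).

Using (b), we make all $\ell_p(\theta)$ positive. After a small perturbation and a rescaling, $\theta$ is integral. By
Lemma \ref{lem:dense} and openness, some admissible vector becomes non-negative after a sequence of flips. Statement
(4) now follows from (a) and (c).
\end{proof}

We finish this section with the exceptional surface. Let $c$ be the product of its four parameters. A tetrahedral or
spherical algebra is non-singular exactly when $c\neq1$; see \cite[Section 6]{ES1} and \cite[Example 3.6]{ES4}.

\begin{prop}\label{prop:exc}
Let $\Lambda$ be a non-singular tetrahedral or spherical algebra. Every algebra derived equivalent to $\Lambda$ is
Morita equivalent to $\Lambda(T')$, for a triangulation $T'$ of the exceptional surface and parameters with product
different from $1$.
\end{prop}

\begin{proof}
The quiver of the tetrahedron is the graph of an octahedron, with all eight faces oriented cyclically. The relations
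\eqref{eq:rel} identify the four paths of length $3$ from a vertex to the opposite vertex, in cyclic order, up to
scalars with product $c^{\pm1}$. For $c\neq1$ these paths therefore vanish in $J$, so $J$ is the tetrahedral algebra.
Hence this triangulation is good. By Proposition \ref{prop:flip}, the conclusions of Theorem \ref{thm:all} hold whenever
$c\neq1$.

Only Proposition \ref{prop:refl} needs a substitute. A standard triangulation $T$ consists of three degenerate
triangles and one further triangle $(\alpha_1\ \alpha_2\ \alpha_3)$. Let $\eta_1,\eta_2,\eta_3$ be the idempotents
$c_p^{-1}u_p$ at the sources of $\alpha_1,\alpha_2,\alpha_3$. The relations of this triangle are
$\alpha_1\alpha_2=c\,\eta_1\alpha_1\eta_2\alpha_2\eta_3$ and its cyclic shifts. Split the core vertices and arrows by
means of the $\eta_j$. The basic algebra of $\Lambda(T)$ becomes the completed Jacobian algebra of the octahedral
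quiver, for the potential in which one face has coefficient $1-c$ and the other seven have coefficient $1$.

The dual graph of the octahedron is connected and bipartite. So, up to rescaling the arrows, a combination of the eight
faces with non-zero coefficients is determined by the alternating product of these coefficients. The mutation in
Proposition \ref{prop:refl} exchanges the two summands of $P_{x_p}$, and hence inverts this product. So that
proposition holds with $c$ replaced by $c/(c-1)$, which is again different from $0$ and $1$. The proof of the Main
Theorem now applies, if we allow the parameters to change in (b).
\end{proof}

\section{The derived equivalence classification}\label{sec:cor}

To compare our algebras with those of \cite{SS}, we use the following observation.

\begin{lem}\label{lem:rigid}
Let $A=KQ/I$ and $A'=KQ/I'$ be connected symmetric algebras, where $I\subseteq I'$ are admissible ideals. Assume that
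$\Omega^4(L)\cong L$ for every simple module $L$ over either algebra. Let $R$ be the arrow ideal of $KQ$. If
$I\not\subseteq R^4$ and $I'\subseteq I+R^3$, then $I=I'$.
\end{lem}

\begin{proof}
Consider the inflation maps $\lambda:\Ext^i_{A'}(L,M)\to\Ext^i_A(L,M)$ for simple modules $L,M$. They respect products,
and are bijective for $i=1$. For $i=2$, their sum is dual to the natural map
$$\psi:I/(RI+IR)\to I'/(RI'+I'R).$$
Let $l\in\{2,3\}$ be maximal with $I\subseteq R^l$. Then $RI'+I'R\subseteq R^{l+1}$, so $\psi\neq0$. Hence $\lambda$ is
non-zero on some $\Ext^2(L,M)$.

By Tate duality and periodicity, over either algebra the products
$$\Ext^i(L,M)\times\Ext^{3-i}(M,L)\to\Ext^3(L,L)\cong K,\qquad i=1,2,$$
are perfect pairings. Suppose that $\lambda$ is non-zero on some $\Ext^2(L,M)$. Then it is bijective on $\Ext^3(L,L)$.
It is therefore injective on $\Ext^2(L,M')$ and $\Ext^2(M',L)$ for all simple $M'$. If $\Ext^1(L,M')\neq0$, then
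$\Ext^2(M',L)\neq0$, and the same argument applies to $M'$ in place of $L$. The quiver of a connected self-injective
algebra is strongly connected. So $\lambda$ is injective on all of $\Ext^2$. Thus $\psi$ is onto, and $I=I'$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
By the Main Theorem and Proposition \ref{prop:exc}, we have to identify the basic algebra $A$ of an algebra
$\Lambda(T)$ derived equivalent to $\Lambda$. It is tame, symmetric and periodic of period $4$.

In a degenerate triangle we have $\rho=c_p^{-1}bsa$. With this value of $\rho$, the last two relations in
\eqref{eq:sf} follow from $us=su$, which is a consequence of the relations of the adjacent triangle. So $A$ is obtained
by deleting the inner edge of each degenerate triangle, and splitting its outer edge by means of the idempotent
$c_p^{-1}u$. The scalars $c_p$ are absorbed into the remaining parameters.

Suppose first that no triangle is adjacent to three degenerate triangles. If there are no degenerate triangles at all,
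or if a face is not adjacent to any, nothing is split there. Monogons, ordinary triangles and non-degenerate
self-folded triangles of this kind give the blocks of types I, II and III of \cite{SS}, with the relations
\eqref{eq:rel}. For the other faces we use the names of arrows from \cite[Section 4]{SS}.

A triangle adjacent to one degenerate triangle gives a block of type IV. Its arrows split as $\nu+\beta$,
$\delta-\alpha$ and $\tau$, where $\nu\delta$ passes through the idempotent $c_p^{-1}u$. The components of its relations
are
$$\nu\delta-\beta\alpha=c_{\bar\nu}A_{\bar\nu},\quad\delta\tau=c_\delta A_\delta,\quad
\tau\nu=c_{\bar\tau}A_{\bar\tau},\quad\alpha\tau=0,\quad\tau\beta=0.$$
A triangle adjacent to two degenerate triangles gives a block of type V. Its arrows split as $\phi+\gamma$,
$\epsilon-\eta-\rho+\sigma$ and $\psi+\omega$, where $\phi\epsilon\psi$ passes through both idempotents. The components
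of its relations are
$$\phi\epsilon-\gamma\eta=c_{\bar\phi}A_{\bar\phi},\quad\epsilon\psi-\rho\omega=c_\epsilon A_\epsilon,\quad
\psi\phi=c_\psi A_\psi,$$
$$\gamma\sigma=\phi\rho,\quad\sigma\omega=\eta\psi,\quad\omega\gamma=0,\quad\omega\phi=0,\quad\psi\gamma=0.$$

In \cite{SS} an arrow is called virtual if $m_\alpha n_\alpha=2$. It is required there that $m_\alpha n_\alpha\geqslant2$,
that $\alpha$ and $\bar\alpha$ are not both virtual, and that $m_\alpha n_\alpha\geqslant4$ if $\bar\alpha$ is a virtual
loop. These conditions hold here. Indeed, a $g$-cycle through a split vertex has length at least $3$. The cycle at the
base of a non-degenerate self-folded triangle has length at least $4$. An edge with both ends of valency $2$ occurs
only on a sphere with $|\PP|+r=3$.

The corresponding weighted generalized triangulation algebra $A'$ is defined by the relations just listed, together
with certain paths of length at least $3$. It is symmetric and periodic of period $4$ by \cite[Theorem 1]{SS}. So $A'$
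is a quotient of $A$ by an ideal contained in $\rad^3A$. If $T$ has no degenerate triangle, then $A=A'$ by
\eqref{eq:cartan}. Otherwise $A$ satisfies a relation $\omega\gamma=0$ or $\alpha\tau=0$. The Gabriel quiver consists
of the non-virtual arrows, and a virtual $\tau$ is a non-zero combination of paths of length $2$ in this quiver. So $A$
has a relation outside $R^4$, and Lemma \ref{lem:rigid} gives $A=A'$.

Suppose now that some triangle is adjacent to three degenerate triangles. Then $\Sigma$ is a sphere with four
punctures, of weights $m,1,1,1$, and the Gabriel quiver of $A$ is the octahedral quiver. If $m=1$, then $A$ is a
non-singular tetrahedral algebra, by the description of its potential in the proof of Proposition \ref{prop:exc}.

Let $m\geqslant2$. By \cite[Main Theorem]{ES3}, a basic connected tame symmetric algebra of period $4$, whose Gabriel
quiver is $2$-regular with at least three vertices, is socle equivalent to a weighted surface algebra or is a higher
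tetrahedral algebra. The Euler form shows that all Cartan numbers of $A$ are at least $m-1>0$. On the other hand, the
$f$-orbits of a triangulation structure on the octahedral quiver are four alternate faces, and the $g$-orbits are the
other four. By \eqref{eq:cartan}, opposite vertices then have Cartan number $0$. Hence $A$ is not socle equivalent to a
weighted surface algebra, and so it is a higher tetrahedral algebra.

Blocks of types IV and V contain a vertex with only one outgoing arrow. So this algebra $A$ is not a weighted
generalized triangulation algebra. By Theorem \ref{thm:all}, it is nevertheless derived equivalent to the weighted
surface algebra of the tetrahedron with weights $m,1,1,1$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Suppose that the genus, the number of cone points and the weights agree. Then an orientation-preserving homeomorphism
identifies the two weighted surfaces. Under either additional assumption, Theorem \ref{thm:all} and Lemma \ref{lem:par}
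show that $\Lambda$ and $\Lambda'$ are derived equivalent.

Conversely, we recover these data from the derived equivalence class. The rank of the Grothendieck group is $n$. By
\eqref{eq:lattice} and \eqref{eq:cartan}, the Euler form has rank $|\PP|$, and the form induced on the quotient by its
radical has determinant $4\prod_pm_p$. So $n$, $|\PP|$ and $\prod_pm_p$ are derived invariants.

For an indecomposable projective module $P$, let $\mu(P)$ be the dimension of $\End(P)$ modulo the maps which factor
through sums of the other indecomposable projective modules. We compute these numbers for $\Lambda(T)$. A border edge
gives $2$, and any other edge which can be flipped gives $1$. The inner edge at a puncture of weight $m\geqslant2$
gives $\dim_KK[\rho]/(\rho^{m-1})=m-1$. The inner edge of a degenerate triangle gives $1$, since there
$\rho=c_p^{-1}bsa$. Hence, for $m\geqslant3$, the number of modules $P$ with $\mu(P)=m-1$ is
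$$z_m(T)=|\{\text{self-folded triangles of $T$ with inner weight }m\}|+\begin{cases}r&\text{if }m=3,\\
0&\text{if }m>3.\end{cases}$$
By the Main Theorem, the minimum and the maximum of $z_m(T)$ over all $T$ are derived invariants.

Flipping the outer edge of a self-folded triangle lowers the number of such triangles, because the adjacent triangle
has three different sides. So some triangulation has none, and $\min_Tz_3(T)=r$. Then \eqref{eq:n} determines $h$.

Let $k_m$ be the number of punctures of weight $m$. In every triangulation at least one puncture is not an inner
puncture, and there is a standard triangulation at each puncture. So $\max_Tz_m(T)$ determines $\min(k_m,|\PP|-1)$ for
every $m\geqslant3$. If one of these numbers is $|\PP|-1$, then all weights but one are known, and the last one is
given by $\prod_pm_p$. Otherwise $k_m$ is known for all $m\geqslant3$. Then $\prod_pm_p$ determines $k_2$, and $|\PP|$
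determines $k_1$.
\end{proof}

\begin{exmp}
The generalized spherical algebras $S(m,m',a,b)$ of \cite{HSS} come from the sphere with weights $m,m',1,1$. Let
$(m,m')\neq(1,1)$. By Corollary 2, two such algebras are derived equivalent exactly when the unordered pairs
$\{m,m'\}$ agree, whatever the parameters $a$ and $b$ are. The same therefore holds for all their virtual mutations.
\end{exmp}

\end{document}
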